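# Ellipsoids minimize high-order difference bodies of symmetric convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider conjectured in 1970 that, among convex bodies of given volume in $\mathbb R^n$, ellipsoids minimize the volume of the $m$-th order difference body. We prove this for centrally symmetric bodies, with uniqueness and stability, for every $n\ge4$ and every $m\ge Cn^{11/2}$. The proof combines a monotonicity formula for the Gauss curvature flow with a new stability theorem, of optimal order, for Petty's projection-volume inequality. For arbitrary convex bodies and all $n,m$, we prove the conjecture up to a factor $e^{o(nm)}$. The previous bound lost a factor exponential in $nm$.

## 1. Introduction

A convex body is a compact convex set with non-empty interior. Let $B$ be the unit ball of $\mathbb R^n$ and $\kappa_n=|B|$. Schneider [12] defined the $m$-th order difference body of a convex body $K\subset\mathbb R^n$ by
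$$D^mK=\{(x_1,\dots,x_m)\in(\mathbb R^n)^m:\ K\cap(K+x_1)\cap\dots\cap(K+x_m)\neq\emptyset\}.$$
The ratio $S_m(K)=|D^mK|/|K|^m$ is affine invariant.

These bodies underlie the complex difference bodies $\mathrm D_C$, which Abardia [1] showed to be the only continuous, translation invariant Minkowski valuations covariant under the complex special linear group, in complex dimension at least three. If $C\subset\mathbb C$ is a polygon with $m+1$ sides, then $\mathrm D_CK=\sum z_iK$ with $\sum z_i=0$, so $\mathrm D_CK$ is a linear image of $D^mK$. If $C$ is a triangle and $K\subset\mathbb R^n\subset\mathbb C^n$, then $\mathrm D_CK$ is the image of $D^2K$ under a linear isomorphism depending only on $C$.

Schneider proved that simplices maximize $S_m$; see [5] for a recent refinement. The minimum has remained open.

**Schneider's conjecture** ([12]; see [7]). *For $n\ge3$ and $m\ge2$, one has $S_m(K)\ge S_m(B)$, with equality only for ellipsoids.*

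### Previous results

Let $\Pi K$ be the projection body and $P(K)=|\Pi K|/|K|^{n-1}$. Petty's conjecture [11] was proved in 2026, by Chen, Feng, Li, Xi and Xu [4] for $n=3$ and by OpenAI [10] for $n\ge4$.

**Theorem A** ([4, 10]). *For $n\geq 3$, $P(K)\ge P(B)$, with equality only for ellipsoids.*

For symmetric bodies in $\mathbb R^3$, Schneider's conjecture is equivalent to Petty's [13, 7]. For symmetric bodies in higher dimensions, Theorem A is the limit $m\to\infty$ of Schneider's inequality. To my knowledge, the conjecture was not known for any pair $n\ge4$, $m\ge2$, even for symmetric bodies.

Haddad, Langharst, Livshyts and Putterman [7] showed that Steiner symmetrization can increase $S_m$. They proved a polar version of the conjecture and deduced that
$$S_m(K)\ge \pi nm\,c^{nm}S_m(B),$$
with $c=1/4$ in general and $c=1/2$ for symmetric $K$. As they note, the sharp Mahler inequalities only improve these constants to $e/2\pi$ and $2/\pi$.

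### New results

Define the affine-invariant isoperimetric deficit
$$\delta(K)=\min_{A\in GL(n)}\frac{\mathcal H^{n-1}(\partial (AK))}{n\kappa_n^{1/n}|AK|^{(n-1)/n}}-1 .$$
The minimum is attained (see [6]). Thus $\delta(K)\geq0$, with equality exactly for ellipsoids.

**Theorem 1.** *There are absolute constants $C,c>0$ such that for all $n\ge4$, all $m\ge Cn^{11/2}$ and all centrally symmetric convex bodies $K\subset\mathbb R^n$,*
$$S_m(K)\ge\bigl(1+c\,n^{-1/2}\delta(K)\bigr)S_m(B).$$
*In particular, $S_m(K)\ge S_m(B)$, with equality only for ellipsoids.*

The next theorem strengthens Theorem A. It shows that the deficit in Petty's inequality is equivalent to the isoperimetric deficit.

**Theorem 2.** *There is an absolute constant $c_0>0$ such that for all $n\ge4$ and all convex bodies $K\subset\mathbb R^n$,*
$$1+c_0n^{-3/2}\delta(K)\le\Bigl(\frac{P(K)}{P(B)}\Bigr)^{1/n}\le1+\delta(K).$$

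The upper bound is classical. It shows that the linear dependence on $\delta(K)$ is optimal.

**Theorem 3.** *For all $n\ge2$, $m\ge1$ and all convex bodies $K\subset\mathbb R^n$,*
$$S_m(K)\ge\max\bigl\{5^{-n/2},\,(5n)^{-(m-1)/2}\bigr\}\,S_m(B).$$
*Hence $\inf_K\bigl(S_m(K)/S_m(B)\bigr)^{1/nm}\to1$ as $\max(n,m)\to\infty$.*

The full conjecture is not proved here. Theorem 1 leaves open the orders $m<Cn^{11/2}$ and the non-symmetric case. Symmetry is used only through identity (2.4), and the proof applies to every body for which (2.4) holds with "$\ge$". Theorem A is used only in a compactness argument in finitely many dimensions, which makes the constants in Theorems 1 and 2 non-explicit.

### Method

We expand $S_m$ in mixed volumes. For symmetric bodies and large $m$, the dominant terms are multiples of $P(K)$. Section 3 uses the Gauss curvature flow to show that the ratio of any other term to its value at the ball is at least $1-n^3\delta(K)$. Theorem 2 supplies a gain that is also linear in $\delta(K)$.

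The proof of Theorem 2 builds on [10]. The representation by a norm, the choice of position and the sign test come from there, and Lemma 4.5 is a quantitative variant of the norm estimate of [10]. These tools control only an $L^2$ distance. The new step is Lemma 4.4, which moves the sign test and thereby recovers the gradient term needed to control $\delta(K)$.

## 2. The expansion of $S_m$

We use standard facts about mixed volumes from [14]. Let $\sigma$ be the uniform probability measure on $S^{n-1}$, and let $\mathbb E$ denote integration over $\theta\sim\sigma$. Let $\mu_K$ be the surface area measure of $K$ divided by $n\kappa_n$. Put
$$s(K)=\mu_K(S^{n-1}),\qquad r(K)=(|K|/\kappa_n)^{1/n}.$$
Minkowski's inequality reads
$$\int h_M\,d\mu_K\ge r(K)^{n-1}r(M),\tag{2.1}$$
with equality if $M$ is a dilate of $K$. If $r(K)=1$, then $1+\delta(K)=\min_{A\in SL(n)}s(AK)$.

Fix $p\ge1$. For $\xi=(\xi_1,\dots,\xi_{p-1})\in(\mathbb R^n)^{p-1}$, put $\xi_p=-\xi_1-\dots-\xi_{p-1}$. Let $K^{(i)}\subset(\mathbb R^n)^{p-1}$ be the convex set with support function $\xi\mapsto h_K(\xi_i)$. Then
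$$X_p(t):=\sum_{i=1}^pt_iK^{(i)}=\Bigl\{x:\ t_pK\cap\bigcap_{i<p}(t_iK-x_i)\ne\emptyset\Bigr\},$$
and $X_p(1,\dots,1)=-D^{p-1}K$. Each $K^{(i)}$ has dimension at most $n$, so
$$|X_p(t)|=\sum_{k\in\mathbb N_0^p,\ k_1+\dots+k_p=n}V_k(K)\prod_it_i^{\,n-k_i}.$$
Here $V_k(K)$ is a multinomial coefficient times the mixed volume $V(K^{(1)}[n-k_1],\dots,K^{(p)}[n-k_p])$. We set $|X_1|=1$.

The numbers $v_k(K)=V_k(K)/|K|^{p-1}$ are affine invariant and symmetric in $k_1,\dots,k_p$. They do not change when a zero entry of $k$ is deleted, because the coefficient of $t_1^n$ in $|X_p(t)|$ is $|K|\,|X_{p-1}(t_2,\dots,t_p)|$. We have
$$S_m(K)=\sum_{k\in\mathbb N_0^{m+1},\ \sum k_i=n}v_k(K).\tag{2.2}$$

The $V_k$ are the mixed functionals of translative integral geometry [13], [15, §6.4]. We need two known evaluations. First, the iterated kinematic formula [15, §5.1], applied to balls, gives
$$v_k(B)=n!\,\kappa_n^2\prod_i\frac{\kappa_{n-k_i}}{k_i!\,\kappa_{k_i}\kappa_n}.\tag{2.3}$$

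Second, let $\mathbf 1=(1,\dots,1)\in\mathbb N^n$. For a polytope $K$ with surface area measure $S_K$, one has [15, §6.4] (see also [9])
$$V_{\mathbf 1}(K)=\int\sigma\bigl(\operatorname{pos}\{u_1,\dots,u_n\}\cap S^{n-1}\bigr)\,|\det(u_1,\dots,u_n)|\,dS_K^{\otimes n}.$$
If $K$ is symmetric, averaging over the signs of the $u_i$ replaces the solid angle by $2^{-n}$. Also $n!\,|\Pi K|=\int|\det|\,dS_K^{\otimes n}$. By continuity,
$$v_{\mathbf 1}(K)=n!\,2^{-n}P(K)\qquad\text{for every symmetric }K.\tag{2.4}$$

## 3. A lower bound for every coefficient

**Proposition 3.1.** *Suppose $k$ has $j$ non-zero entries, and put $N=n(j-1)$. For every convex body $K$,*
$$v_k(K)\ge\Bigl(1-\frac{N(N-n)}{n-1}\,\delta(K)\Bigr)v_k(B).$$

The case $j=1$ is trivial. So let $p=j\ge2$, let all $k_i\ge1$, and put $d_i=n-k_i$. Then $1\le d_i\le n-1$ and $\sum d_i=N$. Write $W(K)=V_k(K)/V_k(B)$.

For a smooth body $K$ of positive curvature, let $A(u)$ be the restriction of $D^2h_K(u)$ to $u^\perp$, and let $f=\det A$.

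**Lemma 3.2.** *Let $K$ be smooth with positive curvature, and let $\varphi>0$ be smooth on $S^{n-1}$. If $h_{K_\varepsilon}=h_K+\varepsilon\varphi$, then*
$$\frac{d}{d\varepsilon}\Big|_{0}W(K_\varepsilon)\ge N\exp\Bigl(\mathbb E\log\varphi+\frac{N-1}{n-1}\,\mathbb E\log f\Bigr).$$

*Proof.* Extend $\varphi$ $1$-homogeneously. By multilinearity, the derivative equals $\sum_id_i\,I_i(K,\varphi)/I_i(B,1)$, where
$$I_i(K,\varphi)=\int_{S^{N-1}}\varphi(\xi_i)\,dS\bigl(K^{(1)}[e_1],\dots,K^{(j)}[e_j];\xi\bigr).$$
Here $e_i=d_i-1$ and $e_l=d_l$ for $l\ne i$. Fix $i$.

*Step 1: the mixed area measure does not charge the sets $\{\xi_l=0\}$.* Let $\emptyset\ne I\subset\{1,\dots,j\}$, and let $\omega$ be a compact subset of
$$\{\xi\in S^{N-1}:\ \xi_l=0\iff l\in I\}.$$
If non-empty, this set is a manifold of dimension $N-1-n|I|$. The boundary points of $X_j(t)$ with a normal in $\omega$ form the image of $\omega\times\prod_{l\in I}t_lK^{(l)}$ under
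$$(\xi,(y_l))\mapsto\sum_{l\in I}y_l+\sum_{l\notin I}t_l\nabla h_{K^{(l)}}(\xi).$$
This map is Lipschitz and does not depend on the $t_l$ with $l\in I$. Hence $S_{N-1}(X_j(t),\omega)=O(\prod_{l\in I}t_l^n)$ when the other $t_l$ are fixed. The left side is a polynomial in $t$ with non-negative coefficients. Since every $e_l\le n-1$, the coefficient of $\prod t_l^{e_l}$ vanishes, as required.

*Step 2: a pointwise bound.* Where all $\xi_l\neq0$, put $u_l=\xi_l/|\xi_l|$. The density of the mixed area measure is the mixed discriminant, on $\xi^\perp$, of the forms
$$\zeta\mapsto|\xi_l|^{-1}\langle A_l\zeta_l',\zeta_l'\rangle,\qquad A_l=A(u_l),$$
taken $e_l$ times each. Here $\zeta_l'$ is the projection of $\zeta_l$ onto $u_l^\perp$. Call this density $\mathcal D(\xi;A_1,\dots,A_j)$, and let $\mathcal D_0(\xi)$ be its value when all $A_l$ are identities.

Diagonalize each $A_l$ and expand by multilinearity. Mixed discriminants of positive semidefinite forms are non-negative. Therefore $\tau\mapsto\mathcal D(\xi;A_1^\tau,\dots,A_j^\tau)$ is a sum of exponentials with non-negative coefficients, and so is log-convex. Where $\mathcal D_0>0$, its tangent at $\tau=0$ gives
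$$\log\frac{\mathcal D(\xi;A_1,\dots,A_j)}{\mathcal D_0(\xi)}\ge\sum_l\operatorname{tr}\bigl(C_l(\xi)\log A_l\bigr).$$
Here $C_l(\xi)$ is the gradient of $\log\mathcal D$ with respect to $A_l$ at the identities. It is a positive semidefinite operator on $u_l^\perp$, independent of $K$. Its trace is $e_l$, by homogeneity. It is equivariant under the diagonal action of $O(n)$.

*Step 3: averaging.* By Step 1, $d\nu=|\xi_i|\mathcal D_0(\xi)\,d\xi/I_i(B,1)$ is a probability measure, and it is $O(n)$-invariant. Under $\nu$, each $u_l$ is uniform. The conditional mean of $C_l$ given $u_l$ commutes with $O(u_l^\perp)$, so it equals $\frac{e_l}{n-1}\mathrm{Id}$. Jensen's inequality now gives
$$\frac{I_i(K,\varphi)}{I_i(B,1)}\ge\int\varphi(u_i)\frac{\mathcal D}{\mathcal D_0}\,d\nu\ge\exp\Bigl(\mathbb E\log\varphi+\sum_l\frac{e_l}{n-1}\,\mathbb E\log f\Bigr).$$
Finally, $\sum e_l=N-1$ and $\sum d_i=N$. ∎

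*Proof of Proposition 3.1.* By affine invariance and approximation, it suffices to prove
$$W(K)\ge1-\tfrac{N(N-n)}{n-1}\,(s(K)-1)\tag{3.1}$$
for smooth $K$ of positive curvature with $r(K)=1$.

By Tso's theorem [16], the Gauss curvature flow $\partial_th=-1/f$ starting at $K$ has a smooth solution $K_t$ of positive curvature, which shrinks to a point in finite time. Since $\frac d{dt}|K_t|=-n\kappa_n$, this time is $1/n$, and
$$\rho:=r(K_t)=(1-nt)^{1/n},\qquad\rho'=-\rho^{1-n}.$$

Put $H=\frac1{n-1}\mathbb E\operatorname{tr}A^{-1}$. The first variation of surface area gives $\frac d{dt}s(K_t)=-(n-1)H$. So the isoperimetric deficit $E=s(K_t)-\rho^{n-1}$ satisfies
$$E\ge0,\qquad E'=-(n-1)(H-1/\rho).$$

The inequality of arithmetic and geometric means gives $H\ge\exp(-\frac1{n-1}\mathbb E\log f)$. Put $b=N-n\ge0$. Lemma 3.2 with $\varphi=1/f$, followed by the convexity of $x\mapsto x^{-b}$, gives
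$$-\frac d{dt}W(K_t)\ge NH^{-b}\ge N\rho^b-Nb\rho^{b+1}\Bigl(H-\frac1\rho\Bigr)=-(\rho^N)'+\frac{Nb}{n-1}\rho^{b+1}E'.$$
Since $E\ge0$ and $\rho$ decreases, $\rho^{b+1}E'\ge(\rho^{b+1}E)'$. Therefore
$$W(K_t)-\rho^N+\frac{Nb}{n-1}\,\rho^{b+1}E$$
is non-increasing. It tends to $0$ as $t\to1/n$, so it is non-negative at $t=0$. This is (3.1). ∎

## 4. Proof of Theorem 2

Throughout this section $n\ge4$. Put $\beta=\mathbb E|\theta_1|\ge\sqrt{2/(\pi n)}$ and $\hat\Pi=\Pi/\kappa_{n-1}$. Then
$$h_{\hat\Pi K}(x)=\beta^{-1}\int|x\cdot u|\,d\mu_K(u),\qquad R(K):=\Bigl(\frac{P(K)}{P(B)}\Bigr)^{1/n}=\frac{r(\hat\Pi K)}{r(K)^{n-1}}.$$
Since $\mathbb Eh_{\hat\Pi K}=s(K)$, Urysohn's inequality gives the upper bound $R(K)\le1+\delta(K)$.

Giannopoulos and Papadimitrakis [6] proved that $|\Pi K|\ge(\partial_K/n)^n$ when $|K|=1$, where $\partial_K$ is the least surface area of an $SL(n)$-image of $K$. Together with the standard estimate $\kappa_n^{(n-1)/n}/\kappa_{n-1}\ge e^{-1/2}$, this gives
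$$1+\delta(K)\le\sqrt e\,R(K).\tag{4.1}$$

For a norm $g$ on $\mathbb R^n$, we have $\nabla g=g\theta+\nabla_Sg$ almost everywhere on the sphere. If $\Lambda=\max_{S^{n-1}}g$, then $g(x)\ge\Lambda|x\cdot v|$ for some unit vector $v$. Hence
$$|\nabla g|\le\Lambda\le\beta^{-1}\mathbb Eg.\tag{4.2}$$

### 4.1. Representation and position

The next two lemmas follow [10]. We include short proofs in the form we need.

**Lemma 4.1.** *To each convex body $K$ one can assign a norm $g=g_K$, depending continuously on $K$, such that*
$$\int\varphi\,d\mu_K=\mathbb E\,\varphi(\nabla g)\tag{4.3}$$
*for all even, continuous, $1$-homogeneous $\varphi$. If $r(K)=1$, then $\mathbb Eg^{-n}\le1$, and hence $\mathbb Eg\ge1$.*

*Proof.* Minimize $J(M)=\int h_M\,d\mu_K+\mathbb E\log\|\theta\|_M$ over origin-symmetric bodies $M$. If $M$ has circumradius $r_+$ and inradius $r_-$, then $J(M)\ge c_1r_+-\log r_--c_2$, with positive constants that are locally uniform in $K$. So a minimizer exists.

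The radial function of $\frac12(M_0+M_1)$ is at least the mean of the two radial functions. Thus $J$ is strictly convex. The minimizer $M$ is therefore unique and, by compactness, continuous in $K$. Put $g=\|\cdot\|_M$.

For small $|t|$, the norm $g_t(x)=\max_{|u|=1}\frac{x\cdot u}{h_M(u)+t\varphi(u)}$ has a unit ball with support function at most $h_M+t\varphi$. Hence
$$\int(h_M+t\varphi)\,d\mu_K+\mathbb E\log g_t$$
is minimal at $t=0$. Where $g$ is differentiable, the maximizing $u$ at $t=0$ is unique and satisfies $u/h_M(u)=\nabla g$. There $\partial_t|_0\log g_t=-\varphi(\nabla g)$, and the difference quotients are uniformly bounded (compare [8]). This proves (4.3).

Taking $\varphi=h_M$ gives $\int h_M\,d\mu_K=1$. If $r(K)=1$, then (2.1) gives $\mathbb Eg^{-n}=r(M)^n\le1$. ∎

**Lemma 4.2.** *Let $r(L)=1$. There is $A\in SL(n)$ such that $g=g_{AL}$ has no spherical harmonic component of degree two. For this norm, $\mathbb Eg\le1+\delta(L)$.*

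*Proof.* For a norm $g$, the divergence theorem on $B$ gives
$$T:=\mathbb E\,\theta\otimes\nabla g=(n+1)\,\mathbb E[g\,\theta\otimes\theta]-(\mathbb Eg)I.$$
So $T$ is symmetric with trace $\mathbb Eg$, and it is scalar exactly when the degree-two component of $g$ vanishes. Pairing $\theta$ with its reflection in $v^\perp$ and using convexity shows that $\langle Tv,v\rangle\ge0$.

Let $X$ be symmetric and traceless, with eigenvalues $x_1\ge\dots\ge x_n$, and take $g=g_{e^{-X}L}$. By (4.3), $\mathbb E\varphi(\nabla g)=\int\varphi(e^Xu)\,d\mu_L$. In an eigenbasis of $X$, this and (4.2) give
$$0\le T_{ii}\le\mathbb E|\partial_ig|\le c_1e^{x_i},\qquad\operatorname{tr}T\ge\beta\,\mathbb E|\partial_1g|\ge c_2e^{x_1},$$
where $c_1,c_2>0$ depend only on $L$. Therefore
$$\frac{\operatorname{tr}(XT)}{\operatorname{tr}T}\ge x_1-\frac{c_1}{c_2}\sum_i(x_1-x_i)e^{-(x_1-x_i)}\ge x_1-\frac{nc_1}{c_2},$$
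which is positive for large $\|X\|$. The traceless part of $T$ is thus a continuous vector field of $X$ that points outward on a large sphere. By Brouwer's theorem it has a zero.

Replace $L$ by the corresponding image, so that $T=\frac1n(\mathbb Eg)I$. For positive definite $A$ with $\det A=1$,
$$s(A^{-1}L)=\mathbb E|A\nabla g|\ge\operatorname{tr}(AT)\ge\mathbb Eg.$$
Minimizing over $A$ gives the last claim. ∎

Now let $r(K)=1$, $R=R(K)$ and $L=R^{-1}\hat\Pi K$, so that $r(L)=1$. Replacing $(K,L)$ by $(A^{-t}K,AL)$, we may assume that $L$ is in the position of Lemma 4.2. Put $g=g_K$ and $\tilde g=g_L$. By Fubini's theorem and (4.3),
$$R=\int h_{\hat\Pi K}\,d\mu_L=\int h_{\hat\Pi L}\,d\mu_K=\beta^{-1}\iint|\nabla g(\theta)\cdot\nabla\tilde g(\theta')|\,d\sigma(\theta)\,d\sigma(\theta').\tag{4.4}$$
In particular, $R(L)\le R$ by (2.1).

Write $g_l$ for the component of $g$ of degree $l$, and set
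$$a=\mathbb Eg,\qquad Q=\sum_{l\ge4}\|g_l\|_2^2,\qquad D=\mathbb E|\nabla_Sg|^2,\qquad\Lambda=\max_{S^{n-1}}g.$$
Define $\tilde a$ and $\tilde Q$ in the same way from $\tilde g$.

### 4.2. Moving the sign test

Define vector fields $G$ and $\gamma$ on the sphere by
$$G(x)=\beta^{-1}\,\mathbb E\bigl[\operatorname{sign}(x\cdot\theta)\nabla\tilde g(\theta)\bigr]=\tilde a\,x+\gamma(x).$$
By (4.4), every measurable map $\vartheta:S^{n-1}\to S^{n-1}$ satisfies
$$R\ge\mathbb E\bigl[\nabla g(\theta)\cdot G(\vartheta(\theta))\bigr].\tag{4.5}$$
The sign test of [10] is the case $\vartheta=\mathrm{id}$.

**Lemma 4.3.** *We have $|\mathbb E\,\nabla g\cdot\gamma|\le4\sqrt{Q\tilde Q}$. Moreover $\gamma\in H^1$, and $\mathbb E|\nabla_S\gamma|^2\le82\,\tilde Q$ in the Hilbert–Schmidt norm.*

*Proof.* Put $\lambda_l=l(l+n-2)$. For a spherical harmonic $Y$ of degree $l$, let
$$U^-=lY\theta+\nabla_SY,\qquad U^+=-(l+n-2)Y\theta+\nabla_SY.$$
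These are the gradients of the interior and exterior harmonic extensions of $Y$. Their coordinates are spherical harmonics of degrees $l-1$ and $l+1$, respectively. Fields belonging to different $l$, or to different signs, are orthogonal. We have
$$\|U^-\|_2^2=l(2l+n-2)\|Y\|_2^2,\qquad\|U^+\|_2^2=(l+n-2)(2l+n-2)\|Y\|_2^2,$$
$$Y\theta+\nabla_SY=\frac{(l+n-1)U^-+(l-1)U^+}{2l+n-2}.$$

By the Funk–Hecke formula, the kernel $\beta^{-1}\operatorname{sign}(x\cdot\theta)$ acts on harmonics of odd degree $i$ by a scalar $\eta_i$, where
$$\eta_1=1,\qquad\eta_{i+2}=-\frac{i}{i+n}\,\eta_i.$$
The constant part of $\tilde g$ contributes $\tilde ax$ to $G$, and $\tilde g_2=0$. So only even degrees $l\ge4$ contribute to $\gamma$. We obtain $\mathbb E\,\nabla g\cdot\gamma=\sum_{l\ge4}M_l\langle g_l,\tilde g_l\rangle$, where
$$M_l=\frac{l(l+n-1)^2\eta_{l-1}+(l+n-2)(l-1)^2\eta_{l+1}}{2l+n-2}=\eta_{l-1}\Bigl((n+1)(l-1)+\frac{n^2}{l+n-1}\Bigr).$$
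Both $|\eta_{l-1}|$ and $(l-1)|\eta_{l-1}|$ decrease with $l$. Hence
$$|M_l|\le|M_4|=3+\frac{n^2}{(n+1)(n+3)}<4,$$
which proves the first claim.

Similarly, $\mathbb E|\nabla_S\gamma|^2=\sum_{l\ge4}M_l'\|\tilde g_l\|_2^2$, where
$$M_l'=\frac{\lambda_{l-1}\,l(l+n-1)^2\eta_{l-1}^2+\lambda_{l+1}(l+n-2)(l-1)^2\eta_{l+1}^2}{2l+n-2}\le2\bigl(l(l+n)\eta_{l-1}\bigr)^2.$$
Passing from $l$ to $l+2$ multiplies $l(l+n)|\eta_{l-1}|$ by
$$\frac{(l-1)(l+2)(l+n+2)}{l(l+n-1)(l+n)}.$$
This factor is at most $1$ for $n=4$, and it decreases with $n$. So $M_l'\le2\bigl(\frac{4(n+4)}{n+1}\bigr)^2\le82$. ∎

**Lemma 4.4.** *For $0\le t\le1/(n\Lambda)$,*
$$R\ge a\tilde a-4\sqrt{Q\tilde Q}+\frac t4D-225\,t\Lambda^2\tilde Q.$$

*Proof.* For $0\le\tau\le t$, put
$$w_\tau=|\theta+\tau\nabla g|\in[1,1+1/n],\qquad\vartheta_\tau=\frac{\theta+\tau\nabla g}{w_\tau}.$$
The component of $\nabla g$ orthogonal to $\vartheta_\tau$ has length $|\nabla_Sg|/w_\tau$. Therefore
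$$|\partial_\tau\vartheta_\tau|\le|\nabla_Sg|,\qquad\partial_\tau(\nabla g\cdot\vartheta_\tau)=\frac{|\nabla_Sg|^2}{w_\tau^3}\ge\frac12|\nabla_Sg|^2.$$
Since $\tilde a\ge1$, it follows that
$$\tilde a\,\mathbb E[\nabla g\cdot\vartheta_t]\ge a\tilde a+tD/2.\tag{4.6}$$

We claim that the law of $\vartheta_\tau$ is at most $e\,\sigma$. Let $Z$ be the body with support function $|x|+\tau g(x)$. Its surface area measure dominates that of $B$, and $B\subset Z\subset(1+1/n)B$. For a Borel set $\omega\subset S^{n-1}$, let $\Omega$ be the set of differentiability points of $g$ at which $\vartheta_\tau\in\omega$. The boundary points of $Z$ with a normal in $\Omega$ are the points $\theta+\tau\nabla g(\theta)$ with $\theta\in\Omega$. The cone over them has volume
$$\frac1n\int_\Omega h_Z\,dS_Z\ge\kappa_n\sigma(\Omega).$$
This cone lies in the sector over $\omega$ of radius $1+1/n$. Hence $\sigma(\Omega)\le e\,\sigma(\omega)$, as claimed.

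Integrating along $\tau\mapsto\vartheta_\tau$, and using the claim and Lemma 4.3, we get
$$\bigl|\mathbb E\,\nabla g\cdot(\gamma(\vartheta_t)-\gamma(\theta))\bigr|\le\Lambda\int_0^t\mathbb E\bigl[|\nabla_S\gamma|(\vartheta_\tau)\,|\nabla_Sg|\bigr]d\tau\le t\Lambda\sqrt{82e\,\tilde QD}.$$
The first inequality holds for smooth fields, and the claim lets us pass to $\gamma\in H^1$ by approximation. The right side is at most $tD/4+225\,t\Lambda^2\tilde Q$. Now apply (4.5) with $\vartheta=\vartheta_t$, together with (4.6) and the first part of Lemma 4.3. ∎

### 4.3. An estimate for norms

Let
$$\phi(z)=z-1+\frac{z^{-n}-1}{n},\qquad z>0.$$
Then $\phi(1)=\phi'(1)=0$ and $\phi''=(n+1)z^{-n-2}$. For fixed $z$, the value $\phi(z)$ is non-decreasing in $n$. If $\mathbb Eg^{-n}\le1$, then
$$\mathbb E\phi(g)\le a-1.\tag{4.7}$$

**Lemma 4.5.** *There is an absolute constant $n_0$ with the following property. Let $g$ be any norm with $\mathbb Eg^{-n}\le1$, and define $a,Q$ as above.*

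*(a) If $n\ge n_0$, then $Q\le0.35\,a(a-1)$.*

*(b) If $g\le1.01$ on the sphere, then $Q\le0.45\,(a-1)$.*

*Proof.* (a) Below, $o(1)$ refers to $n\to\infty$ and is uniform in $g$. Put $\varepsilon=n^{-1/2}$, and write $g=1+\chi+\psi$, where
$$\chi=\min(g-1,\varepsilon),\qquad\psi=(g-1-\varepsilon)_+.$$
Since $\phi''$ decreases, so does $\phi(z)/(z-1)^2$. Together with the convexity of $\phi$, this gives
$$\phi(g)\ge\frac{\phi(1+\varepsilon)}{\varepsilon^2}\chi^2+\phi'(1+\varepsilon)\psi\ge(\sqrt n-1)\chi^2+(1-o(1))\psi.$$
By (4.7), $\mathbb E\chi^2\le o(1)(a-1)$ and $y:=\mathbb E\psi\le(1+o(1))(a-1)$.

Convexity of $g$ implies $\Delta_Sg+(n-1)g\ge0$ in the weak sense. Testing against $\psi$ gives
$$\mathbb E|\nabla_S\psi|^2\le(n-1)\bigl(\mathbb E\psi^2+(1+\varepsilon)y\bigr).$$
The function $\psi$ is even, $\lambda_2>n-1$, and $\lambda_4-(n-1)=3n+9$. Expanding in harmonics,
$$\sum_{l\ge4}\|\psi_l\|_2^2\le\tfrac13\,y(y+1+\varepsilon)\le\bigl(\tfrac13+o(1)\bigr)a(a-1).$$
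The triangle inequality now gives $Q\le(\frac13+o(1))\,a(a-1)$.

(b) Comparison with $n=4$ gives $\phi(z)\ge\frac52(1.01)^{-6}(z-1)^2\ge2.35(z-1)^2$ for $z\le1.01$. So $Q\le\mathbb E(g-1)^2\le(a-1)/2.35$. ∎

### 4.4. Conclusion

**Claim.** *There is an absolute $\varepsilon_0\in(0,0.03]$ such that $R<1+\varepsilon_0$ implies*
$$4\sqrt{Q\tilde Q}\le0.92\,(a\tilde a-1),\qquad\tilde Q\le a\tilde a-1.\tag{4.8}$$

Suppose first that $n\ge n_0$ and $R<1.03$. By Lemma 4.2 and (4.1),
$$\tilde a\le\sqrt e\,R(L)\le\sqrt e\,R<1.7.$$
Lemma 4.5(a) gives $\tilde Q\le\tilde a-1$, and also
$$a\tilde a-1=(a-1)+a(\tilde a-1)\ge2\sqrt{a(a-1)(\tilde a-1)}\ge\frac{2}{0.35\sqrt{1.7}}\sqrt{Q\tilde Q}.$$
The last constant exceeds $4.38$, so (4.8) holds.

Now fix $n<n_0$, and consider any sequence of bodies, normalized as above, with $R\to1$. By Theorem A, $1\le R(L)\le R$. The equality case of Theorem A and the compactness of the space of affine classes of convex bodies give $\delta(L)\to0$. Hence $\tilde a\to1$ by Lemma 4.2.

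The norms $\tilde g$ are equi-Lipschitz by (4.2), so (4.7) forces $\tilde g\to1$ uniformly on the sphere. Then $\nabla\tilde g\to\theta$ boundedly and almost everywhere, and so $\hat\Pi L\to B$. It follows that
$$R=\mathbb E\,h_{\hat\Pi L}(\nabla g)\ge(1-o(1))\,\mathbb E|\nabla g|\ge(1-o(1))\,a.$$
Thus $a\to1$, and $g\to1$ uniformly for the same reason as before.

Consequently, Lemma 4.5(b) applies to both norms once $R$ is close enough to $1$. It gives $\tilde Q\le\tilde a-1$ and
$$4\sqrt{Q\tilde Q}\le1.8\sqrt{(a-1)(\tilde a-1)}\le0.9\,(a\tilde a-1).$$
Only finitely many dimensions are involved, so the Claim follows.

*Proof of the lower bound in Theorem 2.* If $R\ge1+\varepsilon_0$, then (4.1) gives $\delta(K)\le\sqrt e\,(1+\varepsilon_0^{-1})(R-1)$, which suffices.

Let $R<1+\varepsilon_0$. Lemma 4.4 with $t=0$ and (4.8) give $0.08(a\tilde a-1)\le0.03$. Hence $a\le1.375$, and $\Lambda\le2\sqrt n$ by (4.2). We may therefore take $t=10^{-5}n^{-3/2}$ in Lemma 4.4. Then $225\,t\Lambda^2\le0.04$, and (4.8) yields
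$$R-1\ge0.04\,(a\tilde a-1)+\frac t4D\ge\frac t4\bigl(D+2(a-1)\bigr).\tag{4.9}$$

It remains to bound $\delta(K)$. Where $g\ge\frac12$, we have $|\nabla g|-g\le|\nabla_Sg|^2$. Where $g<\frac12$, we have
$$|\nabla g|-g\le|\nabla_Sg|\le|\nabla_Sg|^2+\tfrac14\le|\nabla_Sg|^2+\phi(g).$$
By (4.3) and (4.7),
$$\delta(K)\le s(K)-1=\mathbb E|\nabla g|-1\le D+2(a-1).$$
Together with (4.9), this proves Theorem 2. ∎

## 5. Proof of Theorem 1

Let $p=m+1\ge n^2$. The sequence $\kappa_i$ is log-concave, so $\kappa_{n-i}/\kappa_n\le(\kappa_{n-1}/\kappa_n)^i$. Also $i!\,\kappa_i\ge2^i$, because the ball contains the cross-polytope. By (2.3), it follows that $v_k(B)\le v_{\mathbf 1}(B)$ for every $k$.

The sum (2.2) has $\binom{p+n-1}n$ terms. Exactly $\binom pn$ of them have all entries in $\{0,1\}$, and each of these equals $v_{\mathbf 1}$. Put
$$\Sigma_1=\binom pn v_{\mathbf 1}(B),\qquad\Sigma_2=S_m(B)-\Sigma_1.$$
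Then
$$\frac{\Sigma_2}{\Sigma_1}\le\prod_{i=0}^{n-1}\frac{p+i}{p-i}-1\le e^{n^2/p}-1\le\frac{2n^2}p.$$

Let $K$ be symmetric. By (2.4), Theorem 2 and Bernoulli's inequality,
$$v_{\mathbf 1}(K)\ge\bigl(1+c_0n^{-1/2}\delta(K)\bigr)v_{\mathbf 1}(B).$$
Every other index $k$ has at most $n-1$ non-zero entries, so Proposition 3.1 gives
$$v_k(K)\ge\bigl(1-n^3\delta(K)\bigr)v_k(B).$$
Summing these inequalities,
$$S_m(K)-S_m(B)\ge\Bigl(c_0n^{-1/2}-\frac{2n^5}p\Bigr)\delta(K)\,\Sigma_1.$$
If also $p\ge4c_0^{-1}n^{11/2}$, the bracket is at least $\frac12c_0n^{-1/2}$. Since $\Sigma_1\ge S_m(B)/3$, Theorem 1 follows with $c=c_0/6$. ∎

## 6. Proof of Theorem 3

We apply the transport method of Alesker, Dar and Milman [2] and Barthe [3] to each term of (2.2), with Gaussian variances adapted to that term. Terms with one non-zero entry equal $1$. So let $k$ have $j$ entries, all positive, where $2\le j\le m+1$. Put $\alpha_i=k_i/n$.

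Let $\gamma_i$ be the centered Gaussian density on $\mathbb R^n$ with covariance $\alpha_i(1-\alpha_i)I$. By Brenier's theorem and Caffarelli's regularity theorem, in the form given in [2], there is a convex $\varphi_i\in C^2(\mathbb R^n)$ with
$$\nabla\varphi_i(\mathbb R^n)=\operatorname{int}K,\qquad\det D^2\varphi_i=|K|\,\gamma_i.$$

For $t_1,\dots,t_j>0$, put $\Phi(\xi)=\sum t_i\varphi_i(\xi_i)$. This function has positive definite Hessian, and its recession function is the support function of $X_j(t)$. Hence $\nabla\Phi$ is a diffeomorphism onto $\operatorname{int}X_j(t)$. With $H_i=D^2\varphi_i(\xi_i)$, Sylvester's determinant identity gives
$$|X_j(t)|=\int\det D^2\Phi\,d\xi=\int\prod_i\det(t_iH_i)\cdot\det\Bigl(\sum_it_i^{-1}H_i^{-1}\Bigr)d\xi.$$

Compare coefficients. The mixed discriminant of $H_1^{-1}[k_1],\dots,H_j^{-1}[k_j]$ is at least $\prod(\det H_i)^{-\alpha_i}$, by Aleksandrov's inequality. Therefore
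$$v_k(K)\ge\frac{n!}{\prod k_i!}\int\prod_i\gamma_i(\xi_i)^{1-\alpha_i}\,d\xi=\frac{n!}{\prod k_i!}\prod_i\Bigl(\frac{\alpha_i^{\alpha_i}}{(1-\alpha_i)^{1-\alpha_i}}\Bigr)^{n/2}.\tag{6.1}$$
The integral was evaluated as a convolution at the origin of Gaussians with variances $\alpha_i$, which sum to $1$.

Write $\kappa_x=(2\pi e/x)^{x/2}/q(x)$, where $q(x)=\Gamma(1+\frac x2)(2e/x)^{x/2}$. Dividing (2.3) by (6.1) gives
$$\frac{v_k(B)}{v_k(K)}\le q(n)^{j-2}\prod_{i=1}^j\frac{q(k_i)}{q(n-k_i)}.\tag{6.2}$$
The function $q$ is increasing. By Binet's formula, $q(x)^2/x$ decreases from $\pi e/2<5$ at $x=1$ to $\pi$ at infinity. We bound (6.2) in two ways.

First, $k_i\le n-k_{i+1}$, with indices taken cyclically. So the product in (6.2) is at most $1$, and the right side is at most $(5n)^{(m-1)/2}$.

Second, $\prod q(k_i)\le\prod\sqrt{5k_i}\le5^{n/2}$. The largest $\alpha_i$ satisfies $1-\alpha_i\ge1/n$. The others are at most $1/2$, and so satisfy $1-\alpha_i\ge4^{-\alpha_i}$. Hence
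$$q(n)^{-2}\prod_i\frac{q(n)}{q(n-k_i)}\le\frac1{\pi n}\prod_i(1-\alpha_i)^{-1/2}\le\frac{2\sqrt n}{\pi n}<1.$$
So the right side of (6.2) is also at most $5^{n/2}$. Summing over $k$ in (2.2) proves Theorem 3. ∎
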